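\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{main}}
\newtheorem*{coragain}{Corollary~\ref{cor:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{K_4 +_e K_4}
\let\le\leqslant
\let\ge\geqslant

\title[Isometric realizability in the plane: a short proof]
{A short proof of the excluded minor theorem for isometric realizability in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $G$, let $f_\infty(G)$ be the smallest $k$ such that the edge
lengths of any placement of $G$ in a metric space can be reproduced in
$\ell_\infty^k$. Fiorini, Huynh, Joret and Varvitsiotis proved that the
property $f_\infty(G)\le 2$ has exactly two excluded minors, $W_4$ and $\KK$.
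We give a short proof that relies only on Menger's theorem and the
intermediate value theorem. It also yields the corresponding result for
$\ell_1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, let $p\in[1,\infty]$, and write $\ell_p^k$
for $\R^k$ with the $p$-norm. Placing the vertices of $G$ at points of
$\ell_p^m$, not necessarily distinct, gives each edge a length. We denote by
$f_p(G)$ the smallest $k$ such that all edge lengths obtained in this way, for
any $m$, can also be obtained in $\ell_p^k$. The graphs with $f_p(G)\le k$ form
a minor-closed class, and the minor-minimal graphs outside this class are its
\emph{excluded minors}.

For $p=2$ and $k\le 3$ the excluded minors were found by Belk and
Connelly~\cite{Belk,BC07}. Sitharam and Willoughby~\cite{SW15} took up the
planes $\ell_1^2$ and $\ell_\infty^2$, and conjectured that the wheel $W_4$ with
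four spokes is the only obstruction. Fiorini, Huynh, Joret and
Varvitsiotis~\cite{FHJV17} settled the problem. There is one more obstruction,
the $2$-sum $\KK$ of two copies of $K_4$ with the common edge removed. Both
graphs are drawn in Figure~\ref{fig}.

\begin{theorem}[Main Theorem, \cite{FHJV17}]\label{main}
The property $f_\infty(G)\le 2$ has exactly two excluded minors, $W_4$ and
$\KK$.
\end{theorem}

The longest step in~\cite{FHJV17} is a $36$-case analysis of $\KK$. It has been
superseded by work of Fiorini, Huynh, Joret and Muller~\cite{FHJM21}, whose
certificates for large $f_\infty$ give, in this graph, three edges no two of
which can attain their lengths in the same coordinate. The simplest previous
proof known to us is that of~\cite{FHJV17} with this replacement. Our
Lemma~\ref{lem:KK} is the argument of~\cite{FHJM21}, carried out with lengths
$1$ and $2$. We also keep the overall plan of~\cite{FHJV17}, and we simplify
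each of its other three steps.

\begin{itemize}
\item \emph{The wheel.} As in~\cite{FHJV17}, spokes of equal length confine the
rim to two sides of a square. There, this is followed by a nested analysis of
more than a dozen cases. We use symmetric lengths for which two short cases
remain.
\item \emph{Degree-$2$ vertices.} These are handled in~\cite{FHJV17} with
potentials, negative cycles and maximal feasible sets. A standard continuity
argument makes all of these unnecessary.
\item \emph{Finding the minors.} The proof in~\cite{FHJV17} combines Tutte's
wheel theorem, Dirac's theorem on $K_4$ minors and Menger's theorem. We observe
that each excluded minor consists of two vertices joined to all vertices of a
graph with two edges. From this point of view Menger's theorem is enough.
\end{itemize}

Our two sets of edge lengths come from explicit points of $\ell_1^3$. We
therefore obtain the next result without the description of the cut cone of
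$K_5$-minor-free graphs that is used in~\cite{FHJV17}.

\begin{corollary}[\cite{FHJV17}]\label{cor:main}
The property $f_1(G)\le 2$ has exactly two excluded minors, $W_4$ and $\KK$.
\end{corollary}

For other normed planes, see Dewar, Kastis, Kitson and Sims~\cite{DKKS24}.

\subsubsection*{Paper Organization.}
Section~\ref{sec:real} fixes the terminology and deals with $K_4$, and
Section~\ref{sec:deg2} deals with vertices of degree $2$. The two obstructions
are verified in Section~\ref{sec:two}. Section~\ref{sec:main} shows that there
are no others, and deduces Corollary~\ref{cor:main}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,
  vtx/.style={circle,draw,thick,fill=black!10,inner sep=1.5pt,font=\scriptsize},
  len/.style={fill=white,inner sep=1.5pt,font=\scriptsize}]
\node[vtx] (h) at (1,1) {$0$};
\node[vtx] (a) at (0,0) {$1$};
\node[vtx] (b) at (0,2) {$2$};
\node[vtx] (c) at (2,2) {$3$};
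\node[vtx] (d) at (2,0) {$4$};
\draw[thick] (h)--(a) (h)--(b) (h)--(c) (h)--(d) (a)--(b) (c)--(d);
\draw[thick] (a)--node[len]{$6$}(d);
\draw[thick] (b)--node[len]{$3$}(c);
\node[vtx] (u) at (5,2) {$u$};
\node[vtx] (v) at (5,0) {$v$};
\node[vtx] (p1) at (3.4,1) {$1$};
\node[vtx] (p2) at (4.5,1) {$2$};
\node[vtx] (p3) at (5.5,1) {$3$};
\node[vtx] (p4) at (6.6,1) {$4$};
\draw[thick] (u)--(p2) (u)--(p3) (u)--(p4) (v)--(p1) (v)--(p3) (v)--(p4)
  (p1)--(p2);
\draw[thick] (u)--node[len]{$2$}(p1);
\draw[thick] (v)--node[len]{$2$}(p2);
\draw[thick] (p3)--node[len]{$2$}(p4);
\end{tikzpicture}
\caption{$W_4$ (left) and $\KK$ (right), with lengths that do not occur in
$\ell_\infty^2$. Unmarked edges have length $4$ on the left and length $1$ on
the right.}
\label{fig}
\end{figure}

\section{Realizations}\label{sec:real}

Let $d$ be a pseudometric on $V(G)$, that is, a metric in which distinct points
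may be at distance $0$. A \emph{realization} of $(G,d)$ is a family of points
$q_v=(x_v,y_v)\in\R^2$, for $v\in V(G)$, such that
\[
\|q_v-q_w\|_\infty=d_{vw}\quad\text{for every edge } vw \text{ of } G.
\]
We call $G$ \emph{realizable} if $(G,d)$ has a realization for every $d$. As
Fr\'echet~\cite{F10} observed, the vectors $r_v:=(d_{vz})_{z\in V(G)}$ satisfy
$\|r_v-r_w\|_\infty=d_{vw}$ for all $v,w$. Hence $G$ is realizable if and only
if $f_\infty(G)\le2$.

The two lemmas of this section are known; for the second,
see~\cite{H78,W86}. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:minor}
Every minor $H$ of a realizable graph $G$ is realizable.
\end{lemma}

\begin{proof}
Let $\pi\colon V(G)\to V(H)$ send each vertex to the vertex into which it is
contracted, with deleted vertices sent anywhere. Given a pseudometric $d$ on
$V(H)$, take a realization of $G$ for the pseudometric $d_{\pi(v)\pi(w)}$.
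Contracted edges have length $0$, so their ends are placed at the same point,
and we obtain a realization of $(H,d)$.
\end{proof}

\begin{lemma}\label{lem:K4}
The graph $K_4$ is realizable.
\end{lemma}

\begin{proof}
Given $d$, number the vertices so that $\{14,23\}$ is a perfect matching of
maximum total length. Let $ijkl$ be either of the paths $1234$ and $3142$. In
both cases $\{il,jk\}=\{14,23\}$. Set
\[
t_i:=d_{ij},\qquad t_j:=0,\qquad t_k:=d_{jk},\qquad t_l:=d_{jk}-d_{kl}.
\]
Then $|t_v-t_w|=d_{vw}$ on the three edges $vw$ of the path, and we claim that
$|t_v-t_w|\le d_{vw}$ on the other three. For $ik$ and $jl$ this is the
triangle inequality. The difference $t_i-t_l=d_{ij}+d_{kl}-d_{jk}$ is at least
$-d_{il}$ by the triangle inequality, and at most $d_{il}$ by the choice of the
matching. The two paths cover all edges of $K_4$, so the two resulting
functions $t$ are the coordinates of a realization.
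\end{proof}

\section{Degree-$2$ Vertices}\label{sec:deg2}

The next proof is the usual construction of a triangle from its side lengths,
which works in every normed plane.

\begin{lemma}\label{lem:deg2}
Let $w$ be a vertex of $G$ with exactly two neighbours, $u$ and $v$. If $G/uw$
is realizable, then so is $G$.
\end{lemma}

\begin{proof}
View $G/uw$ as $G-w$ together with the edge $uv$. Given $d$, take a realization
$q$ of this graph for the restriction of $d$. The set $S$ of points at distance
$d_{uw}$ from $q_u$ is the boundary of a square or a single point, so it is
connected. A line through $q_u$ and $q_v$ meets $S$ in points at distances
$|d_{uv}-d_{uw}|$ and $d_{uv}+d_{uw}$ from $q_v$. As $d_{vw}$ lies between
these two numbers, some point of $S$ is at distance $d_{vw}$ from $q_v$. Take
this point as $q_w$.
\end{proof}

\section{The graphs $W_4$ and $\KK$}\label{sec:two}

We name the vertices as in Figure~\ref{fig}. Thus $W_4$ has hub $0$ and rim
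$1234$, while $\KK$ consists of the edges $12$ and $34$ and all edges between
$\{u,v\}$ and $\{1,2,3,4\}$. In both proofs below, the largest distance between
distinct vertices is twice the smallest, so the triangle inequality is
automatic.

\begin{lemma}\label{lem:W4}
The graph $W_4$ is not realizable.
\end{lemma}

\begin{proof}
Let $d_{14}=6$ and $d_{23}=3$, and let all other distances be $4$. Suppose that
$q$ is a realization, translated so that $q_0=(4,4)$. Then $q_1,\dots,q_4$ lie
on the boundary of $[0,8]^2$. Any two rim vertices are joined by a path of
length at most $7$, so no two of them lie on opposite sides of this square.
After reflecting the square, we may therefore assume that $q_1,\dots,q_4$ lie
on the two nonnegative half-axes.

We may also exchange the two coordinates, and reverse the order of $1,2,3,4$.
Since $d_{14}=6$, we may thus assume that $x_1=x_4+6$. Then $x_1\ge6$ and
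$x_2\ge2$, so $y_1=y_2=0$ and $x_2=x_1\pm4$. As $x_2\le x_4+7$, we get
\[
q_1=(x_4+6,0),\qquad q_2=(x_4+2,0).
\]

Suppose that $y_4=0$. From $d_{23}=3$ we have $y_3\le3$ and $x_3\ge x_4-1$, so
$d_{34}=4$ forces $x_3=x_4+4$. Then $q_3=(x_4+4,0)$ is at distance $2$ from
$q_2$, contradicting $d_{23}=3$.

Hence $x_4=0$, and $0\le y_4\le d_{14}=6$. Now $q_2=(2,0)$, so $q_3$ is $(5,0)$
or $(0,3)$. The first point is at distance at least $5$ from $q_4$ and the
second at distance at most $3$, contradicting $d_{34}=4$.
\end{proof}

\begin{lemma}\label{lem:KK}
The graph $\KK$ is not realizable.
\end{lemma}

\begin{proof}
Give the three \emph{long} edges $u1$, $v2$ and $34$ length $2$, and let all
other distances be $1$. Suppose that there is a realization. Any two vertices
are joined by a path of length at most $2$, so after a translation all six
points lie in $[0,2]^2$. Each long edge then joins two opposite sides of this
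square. Two of the three join the same pair of sides, say $x=0$ and $x=2$.

Among any two long edges, one has an end that is joined by edges of length $1$
to both ends of the other: $u$ and $v$ are so joined to $3$ and $4$, and vertex
$1$ to $v$ and $2$. For the two edges found above, this end must lie on the
line $x=1$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Menger's theorem~\cite{Menger} states that two nonadjacent vertices are joined
by $k$ internally disjoint paths unless they can be separated by deleting fewer
than $k$ other vertices.

The \emph{suspension} of a graph $F$ is obtained by adding two nonadjacent
vertices, the \emph{poles}, and joining both to every vertex of $F$. Note that
$W_4$ is the suspension of a path with two edges, and that $\KK$ is the
suspension of two disjoint edges. A \emph{$uv$-diamond} in a graph is a minor
isomorphic to the suspension of one edge, in which $u$ is contracted into one
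pole and $v$ into the other.

We identify components with their vertex sets. All our suspensions come from
the following observation.

\begin{lemma}\label{lem:paths}
Let $A$ be a component of $G-\{u,v\}$, and suppose that $G[A\cup\{u,v\}]-uv$
contains $k\ge1$ internally disjoint $u$--$v$ paths. Then $A$ can be contracted
to a connected graph on $k$ vertices, each adjacent to both $u$ and $v$.
\end{lemma}

\begin{proof}
Contract the interior of each path to a vertex. Since $A$ is connected, its
remaining vertices can be contracted into these $k$ vertices one at a time.
\end{proof}

\begin{lemma}\label{lem:structure}
Every $2$-connected graph $G$ with at least five vertices and minimum degree at
least $3$ has a $W_4$ or $\KK$ minor.
\end{lemma}

\begin{proof}
Suppose first that $G$ is $3$-connected. If $G$ is complete, then it contains
$W_4$. Otherwise, take nonadjacent vertices $u$ and $v$. They are joined by
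three internally disjoint paths, and $G-\{u,v\}$ is connected. A connected
graph on three vertices contains a path with two edges, so
Lemma~\ref{lem:paths} gives a $W_4$ minor.

We may now assume that deleting some two vertices leaves at least two
components. Diamonds through two of these components combine into a $\KK$
minor, so it is enough to prove the following statement.

\smallskip
\emph{For all distinct $u,v\in V(G)$ and every component $A$ of $G-\{u,v\}$,
the graph $G[A\cup\{u,v\}]$ has a $uv$-diamond.}
\smallskip

We use induction on $|A|$. By Menger's theorem and Lemma~\ref{lem:paths} with
$k=2$, we are done unless some $w\in A$ separates $u$ from $v$ in
$G[A\cup\{u,v\}]-uv$. As $w$ has degree at least $3$, we have $A\neq\{w\}$. Let
$B$ be a component of $G[A]-w$. By the choice of $w$, one of $u$ and $v$, say
$v$, has no neighbour in $B$. Then $B$ is a component of $G-\{u,w\}$, and by
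induction $G[B\cup\{u,w\}]$ has a $uw$-diamond. Since $G$ is $2$-connected, $v$
has a neighbour in $A$, so $G[A\cup\{v\}]$ contains a path from $v$ to $w$.
This path avoids $B$, which it could enter only from $w$. Contracting it turns
the $uw$-diamond into a $uv$-diamond.
\end{proof}

\begin{mainagain}
The property $f_\infty(G)\le 2$ has exactly two excluded minors, $W_4$ and
$\KK$.
\end{mainagain}

\begin{proof}
By Lemmas~\ref{lem:minor}, \ref{lem:W4} and~\ref{lem:KK}, a realizable graph
has neither $W_4$ nor $\KK$ as a minor. Suppose that the converse fails, and
let $G$ be a counterexample with the fewest vertices. By Lemmas~\ref{lem:minor}
and~\ref{lem:K4}, $G$ has at least five vertices. It is $2$-connected, because
realizations of two subgraphs sharing at most one vertex can be combined after
a translation. By Lemma~\ref{lem:deg2}, it has minimum degree at least $3$.
This contradicts Lemma~\ref{lem:structure}.

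It remains to check that neither graph is a minor of the other. The graph $\KK$
is connected and has one more vertex than $W_4$, so it suffices to see that
contracting one of its edges never gives a graph containing $W_4$. Up to
symmetry the edge is $12$ or $u1$. In both cases the resulting five-vertex
graph has a vertex of degree $2$, whereas $W_4$ has minimum degree~$3$.
\end{proof}

\begin{coragain}
The property $f_1(G)\le 2$ has exactly two excluded minors, $W_4$ and $\KK$.
\end{coragain}

\begin{proof}
The map $(x,y)\mapsto(x+y,x-y)$ is an isometry from $\ell_1^2$ onto
$\ell_\infty^2$, so every realizable graph $G$ has $f_1(G)\le2$. On the other
hand, the edge lengths in Lemma~\ref{lem:W4} are attained in $\ell_1^3$ by
\begin{gather*}
r_0=(0,0,0),\quad r_1=(3,1,0),\quad r_4=(-3,1,0),\\
r_2=(\tfrac32,\tfrac12,2),\quad r_3=(-\tfrac32,\tfrac12,2),
\end{gather*}
and those in Lemma~\ref{lem:KK} by
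\begin{gather*}
r_u=(0,0,0),\quad r_1=(1,\tfrac12,\tfrac12),\quad r_3=(1,0,0),\\
r_v=(1,1,0),\quad r_2=(\tfrac12,0,\tfrac12),\quad r_4=(0,1,0).
\end{gather*}
Hence $f_1(W_4)>2$ and $f_1(\KK)>2$. The proof of Lemma~\ref{lem:minor} also
shows that the property $f_1(G)\le2$ is closed under minors. By
Theorem~\ref{main}, it is therefore equivalent to $f_\infty(G)\le2$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Belk}
M.~Belk.
Realizability of graphs in three dimensions.
\emph{Discrete Comput. Geom.}, 37:139--162, 2007.

\bibitem{BC07}
M.~Belk and R.~Connelly.
Realizability of graphs.
\emph{Discrete Comput. Geom.}, 37:125--137, 2007.

\bibitem{DKKS24}
S.~Dewar, E.~Kastis, D.~Kitson, and W.~Sims.
Edge-length preserving embeddings of graphs between normed spaces.
arXiv:2405.02189, 2024.

\bibitem{FHJM21}
S.~Fiorini, T.~Huynh, G.~Joret, and C.~Muller.
Unavoidable minors for graphs with large $\ell_p$-dimension.
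\emph{Discrete Comput. Geom.}, 66:301--343, 2021. arXiv:1904.02951.

\bibitem{FHJV17}
S.~Fiorini, T.~Huynh, G.~Joret, and A.~Varvitsiotis.
The excluded minors for isometric realizability in the plane.
\emph{SIAM J. Discrete Math.}, 31(1):438--453, 2017. arXiv:1511.08054.

\bibitem{F10}
M.~Fr\'echet.
Les dimensions d'un ensemble abstrait.
\emph{Math. Ann.}, 68:145--168, 1910.

\bibitem{H78}
W.~Holsztynski.
$\R^n$ as a universal metric space.
\emph{Notices Amer. Math. Soc.}, 25:A-367, 1978.

\bibitem{Menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.}, 10:96--115, 1927.

\bibitem{SW15}
M.~Sitharam and J.~Willoughby.
On flattenability of graphs.
arXiv:1503.01489, 2015.

\bibitem{W86}
H.~S. Witsenhausen.
Minimum dimension embedding of finite metric spaces.
\emph{J. Combin. Theory Ser. A}, 42:184--199, 1986.

\end{thebibliography}

\end{document}
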